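# Separating Lorentz violation from charge with quasi-periodic oscillations of rotating bumblebee black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geodesic frequencies of the static charged bumblebee black hole depend on its Lorentz-violating parameters $l_1,l_2$ and its charge $Q_0$ through only two combinations. We show that any nonzero spin removes this degeneracy. We construct an exact rotating extension and prove that, in a stated parameter range, it is analytic on the rotation axis and across the future horizon. The neutral solution belongs to the original theory. The charged one requires one further electromagnetic operator, which leaves the static solution unchanged. We obtain the three orbital frequencies in closed form and invert the relativistic precession model globally. For every rotating member, exact twin-peak frequencies at almost any six radii determine the mass, the spin, $l_1$, $l_2$ and $|Q_0|$. For a neutral hole, two frequency triplets suffice. For a static hole, any three twin-peak pairs determine the mass and both combinations. We also derive a two-sided bound on $l_1+l_2$ that needs no estimate of spin or charge. Present data are not precise enough to measure $l_1$ and $l_2$ separately.

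## I. Introduction

In bumblebee gravity, a vector field coupled to the Ricci tensor acquires a vacuum expectation value and breaks local Lorentz symmetry [1]. The theory has a Schwarzschild-like black hole with a radial vacuum field [2]. Liu *et al.* [3] allowed a temporal component as well and obtained a charged static solution with two Lorentz-violating parameters, $l_1$ and $l_2$.

Rotation has proved harder to include. The first Kerr-like metric solves the field equations only for slow rotation [4]. Poulis and Soares [5] generated exact solutions by a disformal map, which Ovcharenko [6] extended to electrovacuum seeds. Guo and Fan [7] then showed that the separable Kerr-based solutions with a purely spatial vacuum field have a curvature singularity along the exterior axis.

Quasi-periodic oscillations (QPOs) of X-ray binaries can probe these geometries. The relativistic precession model (RPM) [8,9] identifies the upper and lower high-frequency QPOs (HFQPOs) with the orbital and periastron-precession frequencies, and the type-C QPO with nodal precession. Ingram and Motta [10] inverted these relations analytically for Kerr. In bumblebee gravity, Wang *et al.* [11] fitted the metric of Ref. [4]. Orbits have also been studied around slowly rotating charged holes [12] and in the solution of Ref. [5] (see Ref. [13]). Each of these rotating geometries has a single Lorentz-violating parameter.

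Liang *et al.* [14] recently applied the RPM to the static solution of Ref. [3]. They found that $l_1$, $l_2$ and $Q_0$ enter only through

$$
C=1+l_1+l_2,\qquad \beta=\frac{2C}{2+l_1}\frac{Q_0^2}{M^2},\tag{1}
$$

and concluded that HFQPOs cannot separate them. With informative priors on the other parameters, their tightest result was $C=1.01\pm0.08$.

In this work we show that the degeneracy is special to zero spin. The rotating solution has a frame-dragging length $j$ and an oblateness length $a$, related by $j^2/a^2=(1+l_1)/C$. This ratio is the missing third combination, and we prove that finitely many frequency measurements determine it together with all the other parameters.

Two ingredients come from elsewhere. A mismatch between spin and oblateness is known for the disformed Kerr metric of scalar-tensor gravity [15,16], which uses a timelike gradient and whose orbits and QPOs were studied in Ref. [17]. To make the axis regular, we adapt the quasi-spherical light cones of Pretorius and Israel [18] to a spacelike gradient. To our knowledge, the regular bumblebee solution, its charged two-parameter frequencies and the uniqueness results are new.

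Section II constructs the spacetime. Sections III and IV derive its circular orbits and their frequencies. Section V solves the inverse problem, Sec. VI turns to observations, and Sec. VII concludes. We use geometrized units except when quoting data.

## II. Rotating charged bumblebee black-hole geometry

The action is

$$
I=\int d^4x\sqrt{-g}\left[\frac{R+\xi B^\mu B^\nu R_{\mu\nu}}{2\kappa}-\frac14B_{\mu\nu}B^{\mu\nu}-V+\mathcal L_M\right].\tag{2}
$$

The field takes its vacuum value $B_\mu=b_\mu$, with $b_\mu b^\mu=b^2\ge0$, $b_t=\alpha$ and $V=V'=0$. The Lorentz-violating parameters are $l_1=\xi b^2$ and $l_2=\xi\alpha^2$. For $\mathcal L_M=-(1+\gamma B^2)F^2/2\kappa$ with $\gamma=\xi/(2+l_1)$, the static solution is [3]

$$
ds^2=-A\,dt^2+\frac{C}{A}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad A=1-\frac{m}{r^2},\qquad m=2Mr-\beta M^2.\tag{3}
$$

Throughout we assume $M>0$, $l_1l_2\ge0$, $C>0$ and $0\le\beta\le1$.

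To treat spin and charge together we take

$$
\mathcal L_M=-\frac{1+\gamma B^2}{2\kappa}\left[F^2+\frac{2\xi H_\nu H^\nu}{1+\xi B^2}\right],\qquad H_\nu=B^\mu\,{}^*\!F_{\mu\nu}.\tag{4}
$$

The added term is quadratic in $H_\nu$, which vanishes for neutral solutions and for the static electric one. In both cases the field equations are those of Refs. [3,14].

We use the following result of Ref. [6]. Let $Y=\xi B^2$, $f(Y)\propto1-Y/(2+3l_1)$ and

$$
\mathcal L_M=-\frac{f(Y)}{2\kappa}\left[F^2+2\xi B^\mu B^\nu F_{\mu\rho}F_\nu{}^\rho\right].\tag{5}
$$

Suppose that $(\tilde g,\tilde F)$ solves the Einstein–Maxwell equations and that $b$ is a closed one-form with $\xi\tilde g^{\mu\nu}b_\mu b_\nu=l_1(1+l_1)$. Then

$$
g=\tilde g+\frac{\xi}{1+l_1}\,b\otimes b,\qquad F=\frac{\tilde F}{\sqrt{f(l_1)}}\tag{6}
$$

solves all the field equations.

Only $f(l_1)$ and $f'(l_1)$ enter these equations, so the result holds whenever $f'/f=-1/[2(1+l_1)]$ at $Y=l_1$. The identity $B^\mu B^\nu F_{\mu\rho}F_\nu{}^\rho=H^2+\frac12B^2F^2$ puts Eq. (4) in the form (5), with $f=[1+Y/(2+l_1)]/(1+Y)$. This function has the required logarithmic derivative. The lightlike case $l_1=0$ follows by continuity.

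Define

$$
\ell=l_1+l_2,\qquad \eta=\frac{1+l_1}{C},\qquad E^2=\frac{l_2}{(1+l_1)\ell},\qquad n=1-E^2=\frac{l_1}{\eta\ell},\tag{7}
$$

with $E\ge0$. We assume $\ell\neq0$, since $\ell=0$ gives Kerr–Newman. As the seed we take the Kerr–Newman solution of mass $\eta M$ and squared charge $\eta\beta M^2$:

$$
\tilde g=-d\tilde t^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+(r^2+a^2)\sin^2\theta\,d\phi^2+\frac{\eta m}{\Sigma}(d\tilde t-a\sin^2\theta\,d\phi)^2.\tag{8}
$$

Here $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2+a^2-\eta m$ and $\tilde t=t/\sqrt\eta$. Consider the one-form

$$
\begin{gathered}
p=E\,d\tilde t+\frac{\sqrt{\mathcal R}}{\Delta}dr+p_\theta\,d\theta,\qquad p_\theta^2=a^2(\lambda-\sin^2\theta),\\
\mathcal R=E^2(r^2+a^2)^2+\Delta\left[n(r^2+a^2)-a^2\lambda\right].
\end{gathered}\tag{9}
$$

Substitution gives $\tilde g^{\mu\nu}p_\mu p_\nu=n$ for any function $\lambda(r,\theta)$. Therefore

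$$
g=\tilde g+\eta\ell\;p\otimes p,\qquad b=\sqrt{(1+l_1)\eta\ell/\xi}\;p\tag{10}
$$

is an exact solution with $\xi b_t^2=l_2$, provided that $dp=0$.

A constant $\lambda$ gives the separable solutions. Reality at the equator then requires $\lambda\ge1$, so for $a\ne0$ the component $p_\theta$ cannot vanish at the poles, and $p$ is singular there. We therefore let $\lambda$ vary, as in Ref. [18].

Take $a>0$. Suppose that, for all $r\ge r_0>0$ and $0\le\lambda\le1$,

$$
\mathcal R>0,\qquad 2a^2\Delta\le\mathcal R,\qquad a\,\tau(r,\lambda)<\frac\pi2,\qquad\text{where }\ \tau(r,\lambda)=\int_r^\infty\frac{dr'}{\sqrt{\mathcal R}}.\tag{11}
$$

Let $\Theta(\tau;\vartheta)$ solve $\Theta''=-a^2\sin\Theta\cos\Theta$ with $\Theta(0)=\vartheta$ and $\Theta'(0)=0$. Set

$$
\lambda=\sin^2\vartheta,\qquad \theta=\Theta(\tau(r,\lambda);\vartheta),\qquad p_\theta=-\Theta'.\tag{12}
$$

The energy integral of this pendulum equation is the relation for $p_\theta^2$ in Eq. (9). We must show that $\vartheta\mapsto\theta$ is invertible at each $r$.

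This map is analytic and odd about each of its fixed points $0$, $\pi/2$ and $\pi$. Its derivative is $\cos a\tau>0$ at the poles and $\cosh a\tau>0$ at the equator. For $0<\vartheta<\pi/2$, write $\sin\Theta=\sqrt\lambda\cos\psi$. Then $d\psi/d\tau=a\cos\Theta$, so $0<\psi\le a\tau<\pi/2$, and Eq. (12) becomes

$$
\Phi(r,\theta,\lambda)\equiv\int_0^{\psi}\frac{d\psi'}{\sqrt{1-\lambda\cos^2\psi'}}-a\tau(r,\lambda)=0,\qquad \cos\psi=\frac{\sin\theta}{\sqrt\lambda}.\tag{13}
$$

The partial derivatives are $\Phi_r=a/\sqrt{\mathcal R}$, $\Phi_\theta=-a/p_\theta<0$ and

$$
\Phi_\lambda=\frac{\cot\psi}{2\lambda\cos\theta}+\frac a2\int_0^\tau\left(\frac{\cos^2\psi}{\cos^2\Theta}-\frac{a^2\Delta}{\mathcal R}\right)d\tau'.\tag{14}
$$

By Eq. (11), the integrand is at least $\cos^2a\tau'-\frac12$, whose integral is $\sin(2a\tau)/4a>0$. Thus $\Phi_\lambda>0$, and $\vartheta\mapsto\theta$ is an analytic diffeomorphism.

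Implicit differentiation of Eq. (13) gives

$$
\partial_\theta p_r=-\frac{a^3}{2p_\theta\sqrt{\mathcal R}\,\Phi_\lambda}=\partial_rp_\theta,\tag{15}
$$

so $dp=0$. About each pole, $\lambda$ is even in $\theta$ and $p_\theta$ is odd, so $p$ is analytic on the axis. In ingoing Kerr coordinates, with $dt_+=d\tilde t+(r^2+a^2)dr/\Delta$,

$$
p=E\,dt_++\frac{n(r^2+a^2)-a^2\lambda}{\sqrt{\mathcal R}+E(r^2+a^2)}\,dr+p_\theta\,d\theta.\tag{16}
$$

This is also analytic at $\Delta=0$. Since $\det g=(1+l_1)\det\tilde g$ and $1+l_1>0$, the solution is Lorentzian and analytic on all of $r\ge r_0$.

We now verify Eq. (11), and show that the solution is a black hole, in two regimes with $l_2\ne0$.

**(i)** Let $\xi>0$ and

$$
\zeta\equiv\sqrt{a^2+\eta\beta M^2}<\eta M\tanh\frac\pi2\simeq0.917\,\eta M.\tag{17}
$$

Let $\tilde r_\pm$ be the roots of $\Delta$, and take $r_0=\tilde r_+$. For $r\ge r_0$ we have $\mathcal R\ge r^2\Delta+E^2\eta m(r^2+a^2)>0$. Hence

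$$
\frac{a^2\Delta}{\mathcal R}\le\frac{\tilde r_-}{\tilde r_+}<\tanh^2\frac\pi4<\frac12,\qquad
a\tau\le\int_{\tilde r_+}^\infty\frac{a\,dr}{r\sqrt\Delta}=\frac a\zeta\,\mathrm{artanh}\frac{\zeta}{\eta M}<\frac\pi2 .
$$

Because $\ell>0$, every causal curve of $g$ is causal for $\tilde g$. None can cross $r=r_0$ outward.

**(ii)** Let $\xi$ have either sign, with $\beta<1$ and $a$ sufficiently small. At $a=0$ the metric is Eq. (3), as shown in Sec. III, and $\mathcal R=r^4(l_2+l_1A)/\ell$. This is positive down to some $r_0$ slightly inside the outer root of $A$. At that root Eq. (16) gives $g_{t_+r}=\sqrt{1+l_1}>0$, so the chart covers the future horizon. The surface $r=r_0$ is therefore spacelike and can only be crossed inward. This property and Eq. (11) persist for small $a$, by compactness in $(1/r,\lambda)$.

*In both regimes, Eq. (10) describes a rotating black hole that is analytic on and outside its future horizon, including the axis.*

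This is compatible with Ref. [7]. The fixed-point obstruction there concerns the bifurcation surface and does not exclude a future horizon. The envelopes excluded there are built from separable solutions that are real at all angles, whereas ours are real only for $\sin^2\theta\le\lambda$.

## III. Circular timelike geodesics

As in Ref. [14], the orbiting matter is neutral and follows geodesics of $g$. Since $1-\eta\ell E^2=\eta$, the $(t,\phi)$ block of the metric is

$$
K=-dt^2+(r^2+a^2)\sin^2\theta\,d\phi^2+\frac m\Sigma(dt-j\sin^2\theta\,d\phi)^2,\qquad j=\sqrt\eta\,a.\tag{18}
$$

For $\beta=0$ it has the same form as in the disformed Kerr metric [15].

On the equator, write $w=m/r^2$. Then

$$
D\equiv-\det K=(r^2+a^2)(1-w)+j^2w.\tag{19}
$$

Also $p_\theta=0$ there, so $g^{r\theta}=0$ and $g^{\theta\theta}=1/r^2$. In the time coordinate $t$ we have $\det g=-C\Sigma^2\sin^2\theta$. The block identity $\det K=\det g\,\det(g^{IJ})$, with $I,J\in\{r,\theta\}$, then gives

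$$
g^{rr}=\frac{D}{Cr^2}.\tag{20}
$$

At $a=0$, a shift of $t$ by a function of $r$ removes $g_{tr}$, and Eqs. (18) and (20) reproduce Eq. (3). The implicit function $\lambda$ appears in none of these quantities.

With the conserved momenta $\pi_A=(\pi_t,\pi_\phi)$ fixed, the geodesic Hamiltonian is

$$
\mathcal H=\tfrac12g^{IJ}(\pi_I-\mathcal A_I)(\pi_J-\mathcal A_J)+\tfrac12K^{AB}\pi_A\pi_B,\qquad \mathcal A_I=g_{IA}K^{AB}\pi_B,\tag{21}
$$

where $K^{AB}$ is the inverse of $K$. The mixed metric components act as a magnetic field $\partial_r\mathcal A_\theta-\partial_\theta\mathcal A_r$. This field is odd under equatorial reflection and so vanishes on the equator. Its force is also proportional to the meridional velocity, and is therefore of second order about a circular equatorial orbit.

Such an orbit is tangent to $\chi=\partial_t+\Omega_\phi\partial_\phi$ and satisfies $K'(\chi,\chi)=0$, where a prime now denotes $\partial_r$. Define

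$$
\omega=\frac{\sqrt{Mr-\beta M^2}}{r^2},\qquad z=\frac{\beta M}{r-\beta M}.\tag{22}
$$

Then $w=(2+z)r^2\omega^2$, $w'=-2r\omega^2$ and $w''=2(2-z)\omega^2$. The orbit condition reads $\Omega_\phi^2=\omega^2(1-j\Omega_\phi)^2$, so

$$
P\equiv\frac1{\Omega_\phi}=\frac1\omega+j.\tag{23}
$$

We take $\Omega_\phi>0$, with $j<0$ for retrograde orbits. We work on the branch $z<3$, which extends to infinity and on which $P$ increases with $r$.

## IV. Characteristic orbital frequencies

Linearizing Eq. (21) and converting to Killing time gives, with no sum over $I$,

$$
\Omega_I^2=g^{II}\left[K^{-1}(\partial_IK\chi,\partial_IK\chi)-\tfrac12\partial_I^2K(\chi,\chi)\right].\tag{24}
$$

For vertical motion the first term vanishes. The coefficient of $\cos^2\theta$ in $K(\chi,\chi)$ is

$$
-\Omega_\phi^2\left[r^2+a^2+\frac{wa^2}{r^2\omega^2}-\frac{2jw}{\omega}\right],
$$

and therefore

$$
N\equiv1-\frac{\Omega_\theta^2}{\Omega_\phi^2}=2(2+z)j\omega-(3+z)\frac{a^2}{r^2}.\tag{25}
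$$

For radial motion, $K'\chi=2r\Omega_\phi[(1+j\omega)d\phi-\omega\,dt]$. This gives

$$
K^{-1}(K'\chi,K'\chi)=\frac{4r^2\Omega_\phi^2}{D}\left[(1+j\omega)^2-(r^2+a^2)\omega^2-w\right],\qquad \tfrac12K''(\chi,\chi)=(3-z)\Omega_\phi^2 .
$$

With $G\equiv\Omega_r^2/\Omega_\phi^2$, Eqs. (19), (20) and (24) yield

$$
CG=1+z-(6+3z+z^2)r^2\omega^2+8j\omega-(3-z)\frac{a^2}{r^2}+(1+z)(2-z)(a^2-j^2)\omega^2.\tag{26}
$$

Equations (23), (25) and (26) are exact in all parameters. At $a=0$ they reduce to the frequencies of Ref. [14]. At $l_2=\beta=0$ they agree with those of Ref. [11] after a rescaling of the spin parameter.

In the RPM, the upper, lower and type-C frequencies measure these three quantities directly:

$$
P=\frac1{2\pi\nu_{\rm U}},\qquad G=\Big(1-\frac{\nu_{\rm L}}{\nu_{\rm U}}\Big)^2,\qquad N=1-\Big(1-\frac{\nu_{\rm nod}}{\nu_{\rm U}}\Big)^2.\tag{27}
$$

We call $(\nu_{\rm U},\nu_{\rm L})$ a *pair* and $(\nu_{\rm U},\nu_{\rm L},\nu_{\rm nod})$ a *triplet*.

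If $j\ne0$, the constants in Eq. (26) determine the original parameters:

$$
l_1=\frac{j^2}{a^2}\,C-1,\qquad l_2=\Big(1-\frac{j^2}{a^2}\Big)C,\qquad \frac{Q_0^2}{M^2}=\frac{\beta(2+l_1)}{2C}.\tag{28}
$$

It remains to show that the frequencies determine these constants.

## V. Parameter recovery from QPO frequencies

In this section the frequencies are exact and come from distinct stable orbits of one black hole. Neither the radii nor the mass are assumed known.

We first use twin peaks alone. Define

$$
\mu=M^{2/3},\qquad e=\beta\mu,\qquad k=a^2/\mu,\qquad x=r/M^{1/3}=v^2+e,
$$

with $v>0$. Then $\omega=v/x^2$ and $z=e/v^2$, and both observables are rational in $v$:

$$
P=v^3+2ev+j+\frac{e^2}{v},\tag{29}
$$

$$
\begin{aligned}
CG&=\frac{x}{v^2}+\frac{8jv}{x^2}-\frac{k(3v^2-e)+\mu(6v^4+3ev^2+e^2)}{v^2x^2}+\frac{(k\mu-j^2)(2v^2-e)}{v^2x^3}\\
&=1-\frac{6\mu-e}{v^2}+\frac{8j}{v^3}+\frac{9\mu e-3k}{v^4}+O(v^{-5}).
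\end{aligned}\tag{30}
$$

Their degrees are at most 4 and 8. For complex $v$, they trace an irreducible curve in $\mathbb P^1\times\mathbb P^1$.

This parametrization is birational. By Lüroth's theorem, $\mathbb C(P,G)=\mathbb C(h)$ for some rational function $h(v)$. At $v=\infty$, $P$ has a triple pole, and $G-1/C$ has a double zero because $6\mu-e>0$. The ramification index of $h$ there divides both 3 and 2, so it equals 1. Thus $P$ has degree at least 3 as a function of $h$, and $\deg P\le4$ forces $\deg h=1$.

Suppose that a second parameter set, marked by bars, gives the same curve. Then $\bar v$ is a Möbius function of $v$. It fixes infinity, which is the only triple pole of $P$, so $\bar v=\rho v+\rho_0$. Comparing coefficients in Eqs. (29) and (30) gives

$$
\rho^3=1,\quad\rho_0=0,\quad\bar e\rho=e,\quad\bar j=j,\quad\bar C=C,\quad 6\bar\mu-\bar e=\rho^2(6\mu-e).
$$

The last relation makes $\rho^2$ real and positive, so $\rho=1$. It follows that $\bar e=e$ and $\bar\mu=\mu$, and the $v^{-4}$ term gives $\bar k=k$. Different parameter sets therefore give different curves. By Bézout's theorem on $\mathbb P^1\times\mathbb P^1$, two such curves share at most $4\cdot8+8\cdot4=64$ points.

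A dimension count, of the kind used in identifiability theory [19], shows that far fewer points are normally needed. Fix the true parameters. Consider all tuples consisting of a different parameter set and six values $P_1,\dots,P_6$ at which it reproduces the true $G$. These tuples form a semialgebraic set with finite fibers over a five-dimensional parameter space. Its dimension is at most five, so its projection to $(P_1,\dots,P_6)$ has measure zero. Together with Eq. (28), this proves our main result.

*For every member of the family with $j\ne0$, twin-peak pairs at almost any six radii determine $(M,j,l_1,l_2,|Q_0|)$ uniquely among all members. Any 65 distinct pairs do so without exception.*

For a neutral hole, the nodal frequency gives an explicit inversion. Set $\beta=0$ and take two triplets with $P_1<P_2$ and $0<N_i<1$. We restrict the solutions to $j<P_1/3$, which for $j\le M$ only requires $M\Omega_\phi<1/3$. With $v_i=(P_i-j)^{1/3}$, Eq. (25) reads $N_i=4j/v_i^3-3k/v_i^4$. Hence $j>0$ and

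$$
k=k_i(j)\equiv\tfrac13\left(4jv_i-N_iv_i^4\right),\qquad i=1,2.\tag{31}
$$

Cubing $k_1=k_2$ gives a quartic equation for $j$:

$$
(P_1-j)\left[4j-N_1(P_1-j)\right]^3=(P_2-j)\left[4j-N_2(P_2-j)\right]^3.\tag{32}
$$

At any root in $0<j<P_1/3$, with common value $k$, we have

$$
\frac{dk_i}{dj}=\frac43\varphi(v_i),\qquad \varphi(v)=v+\frac j{v^2}-\frac k{v^3},\qquad \frac{d\varphi}{dv}=1-\frac{2j}{v^3}+\frac{3k}{v^4}.
$$

If $k\ge0$, then $d\varphi/dv>0$ for $v\ge v_1$, because $2j<v_1^3$. If $k<0$, then $4j/v^3-3k/v^4\le N_1<1$ for $v\ge v_1$, and again $d\varphi/dv>0$. So $k_2-k_1$ has positive derivative at each of its zeros, and the root is unique.

With $j$ and $k$ known, Eq. (30) is linear in the remaining unknowns:

$$
CG_i+\mu W_i=T_i,\qquad T=1+\frac{8j}{v^3}-\frac{3k}{v^4}-\frac{2j^2}{v^6},\qquad W=\frac6{v^2}-\frac{2k}{v^6}.\tag{33}
$$

Here $W>0$ for $v\ge v_1$, since $3k<4jv_1<2v_1^4$. Differentiation gives

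$$
\frac{d}{dv}\frac TW=\frac{3v\,(v^4-2jv+k)^2}{(3v^4-k)^2}>0.\tag{34}
$$

The two values of $CG_i/W_i=T_i/W_i-\mu$ therefore differ, and the system is nonsingular:

$$
C=\frac{T_2W_1-T_1W_2}{G_2W_1-G_1W_2},\qquad M^{2/3}=\frac{G_2T_1-G_1T_2}{G_2W_1-G_1W_2}.\tag{35}
$$

*Within the neutral family, any two such triplets determine $(M,j,l_1,l_2)$ through Eqs. (32), (31), (35) and (28).* One triplet cannot do so, since it imposes two conditions on four parameters.

Finally we return to the static model of Ref. [14]. Put $y=1+z$, and let a dot denote $d/d\ln\omega^2$. Equation (22) gives

$$
(y-1)\,y^{-4/3}=e\,\omega^{2/3},\qquad \dot y=\frac{y(y-1)}{4-y}.\tag{36}
$$

For $\beta>0$, Eq. (26) becomes $\beta CG=(4-3y)/y^2-(1-\beta)y$. The stable orbits thus fill an interval $0<\omega<\omega_{\rm ISCO}$, on which $y<4/3$ and $S\equiv-\dot G/G>0$.

Both $y$ and $(4-3y)/y^2$, and hence $G$, solve $\ddot G=c_1\dot G+c_0G$, where

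$$
c_1=\frac{8-4y-y^2}{(4-y)^2(2-y)},\qquad c_0=\frac{(y-1)^2}{(4-y)(2-y)}.
$$

This equation also holds for $\beta=0$, where $y=1$ and $CG=1-6\mu\omega^{2/3}$. Consequently

$$
\dot S=S^2+c_1(y)S-c_0(y).\tag{37}
$$

On $1\le y\le4/3$, $c_0$ increases. The derivative of $c_1$ has the sign of $y^3+12y^2-48y+32$, which is convex and negative at both endpoints. The right-hand side of Eq. (37) is therefore strictly decreasing in $y$.

Suppose that two static models share three pairs. Rolle's theorem, applied to $\ln(G/\bar G)$, gives two zeros of $S-\bar S$. If $e>\bar e$, then $y>\bar y$ at every $\omega$. By Eq. (37), $S-\bar S$ then has negative derivative at each zero, which allows only one zero. Hence $e=\bar e$.

Now $S$ and $\bar S$ solve the same first-order equation and agree at a point. They coincide, and so do $G$ and $\bar G$. The expansion (30) gives $\bar C=C$ and $\bar\mu=\mu$.

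*Within the static family, any three pairs determine $(M,C,\beta)$.* Two pairs impose only two conditions, so this number is minimal.

## VI. Constraints from X-ray binary observations

The numbers below are direct evaluations of the formulas above, using $4.9255\,\mu{\rm s}$ for the solar mass in time units.

Reference [14] uses one pair and one mass for each source, and notes that its intervals depend on the priors. Equations (23) and (26) show how strong that dependence is. At $a=0$, with the mass and both frequencies fixed, they give $C$ as a continuous function of $\beta$. Every positive value between the results for $\beta=0$ and $\beta=1$ fits the data exactly. Table 1 shows that these ranges are about six to twelve times wider than the quoted intervals.

**Table 1.** Values of $C$ for which the static model exactly reproduces the central data adopted in Ref. [14].

| Source | $M/M_\odot$ | $(\nu_{\rm U},\nu_{\rm L})$ in Hz | $r/M$ at $\beta=0,\ 1$ | Exact fits | 68% interval [14] |
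|---|---|---|---|---|---|
| GRO J1655–40 | 5.4 | (441, 298) | 5.689, 5.306 | $0<C\le1.90$ | $1.01\pm0.08$ |
| XTE J1550–564 | 9.1 | (276, 184) | 5.491, 5.106 | $0<C\le1.57$ | $1.03^{+0.15}_{-0.13}$ |
| GRS 1915+105 | 12.4 | (168, 113) | 6.220, 5.842 | $0.33\le C\le2.44$ | $0.92^{+0.18}_{-0.14}$ |

Wider orbits constrain $C$ much better, because the effects of spin and charge decay with radius while that of $C$ does not. Equations (25) and (26) combine into

$$
CG-2N=1+z(1-4j\omega)-(6+3z+z^2)r^2\omega^2+(1+z)\Big[\frac{3a^2}{r^2}+(2-z)(a^2-j^2)\omega^2\Big].\tag{38}
$$

Assume $0\le j\le M$, $0\le a\le M$ and $\epsilon\equiv(M\Omega_\phi)^{2/3}\le1/20$. By Eq. (23), $s=(M\omega)^{2/3}$ satisfies $\epsilon\le s\le\epsilon+0.16\epsilon^2$. Equation (22) gives

$$
z=\beta s(1+z)^{4/3},\qquad M/r=s(1+z)^{1/3},\qquad r^2\omega^2=s(1+z)^{-2/3}.
$$

Thus $z<0.055$. In that range $(1+z)^{4/3}\le1+1.35z$ and $6-z\le(6+3z+z^2)(1+z)^{-2/3}\le6$. The three terms after the 1 in Eq. (38) then lie, respectively, in

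$$
[0,\ s+1.5s^2],\qquad[-6s,\ -6s+1.1s^2],\qquad[-2.1s^3,\ 3.3s^2+2.1s^3].
$$

Adding them gives

$$
\frac{1+2N-6\epsilon-2\epsilon^2}{G}\le1+l_1+l_2\le\frac{1+2N-5\epsilon+7\epsilon^2}{G}.\tag{39}
$$

Both ends depend only on one triplet and the mass.

As an illustration we use the 21 triplets of MAXI J1820+070 tabulated by Bhargava *et al.* [20], with $M=8.48^{+0.79}_{-0.72}M_\odot$ [21]. We divide them at $\nu_{\rm nod}=0.5$ Hz, treat the unweighted mean of each group as one triplet, and propagate the frequency and mass errors linearly. The results are in Table 2.

**Table 2.** The window (39) for MAXI J1820+070. Frequencies are in Hz.

| Observations | $\nu_{\rm U}$ | $\nu_{\rm L}$ | $\nu_{\rm nod}$ | $\epsilon$ | Window for $C$ | $1\sigma$ error of each end |
|---|---|---|---|---|---|---|
| 8 | $27.7\pm2.3$ | $3.45\pm0.09$ | $0.381\pm0.012$ | 0.0376 | 1.08–1.14 | 0.05 |
| 13 | $37.9\pm3.3$ | $5.57\pm0.34$ | $0.803\pm0.011$ | 0.0463 | 1.10–1.19 | 0.07 |

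Widening the first window by two standard errors gives $-0.02\lesssim l_1+l_2\lesssim0.24$, with no prior distribution on spin, charge or radius.

This number is only indicative. Here $\nu_{\rm U}$ and $\nu_{\rm L}$ belong to broad noise components, for which Ref. [20] reports scatter about the RPM and possible bias. Each lower end lies about $1.5\sigma$ above unity, which we do not regard as evidence of Lorentz violation. Solar-system bounds [2] are far stronger if the same vacuum parameters apply there.

The separation of $l_1$ from $l_2$ is controlled by $\delta=a^2/j^2-1=l_2/(1+l_1)$. For GRO J1655–40, take $j/M=0.29$ and $r/M=5.68$ [9], with $\beta=0$ and $C\simeq1$. At fixed $M$, $j$, $C$ and $\nu_{\rm U}$, Eqs. (25) and (26) shift $\nu_{\rm nod}$ by about $-1.8\,\delta$ Hz and $\nu_{\rm L}$ by about $+4.7\,\delta$ Hz.

At a single radius, the other parameters can absorb these shifts. Between that radius and $r=10M$, however, $N/\omega=4j-3k/v$ changes by about $2(1+\delta)$ percent. We therefore estimate that measuring $\delta$ to $\pm0.1$ requires comparing $\nu_{\rm nod}/\nu_{\rm U}^2$ at two such radii to about 0.2%. The existing triplet reaches about 1%, and the upper HFQPOs in Ref. [9] all come from nearly the same radius.

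## VII. Conclusions

We have constructed an exact rotating extension of the two-parameter charged bumblebee black hole and derived its orbital frequencies in closed form. Rotation makes the ratio $(1+l_1)/(1+l_1+l_2)$ observable, which removes the degeneracy found in Ref. [14]. Six generic twin-peak pairs determine all five parameters. Two triplets determine a neutral hole explicitly, and three pairs determine the metric of a static one. Equation (39) bounds $l_1+l_2$ from a single wide orbit and the mass.

The results have three limitations. The rotating charged solution uses the additional operator in Eq. (4), although the neutral and static results do not. Regularity down to the horizon is proved only in regimes (i) and (ii), and dynamical stability has not been examined. The uniqueness statements assume the RPM and exact frequencies, so a practical measurement of $l_1$ and $l_2$ will need more precise timing of one source at well-separated radii.
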